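# Inertial types of abelian varieties over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castro-Moreno, Florit and Freitas classified the inertial types of elliptic curves over finite extensions of $\mathbb Q_p$. We classify the inertial types of abelian varieties of every dimension over every nonarchimedean local field. In odd residue characteristic, a representation of inertia comes from an abelian variety with potentially good reduction exactly when it is symplectic, has rational character and extends to the Weil group. In residue characteristic 2 there is one further obstruction, a parity condition of crystalline origin. We also determine all Weil–Deligne representations of abelian varieties, and all rational $p$-adic Tate modules in the potentially good case.

## 1. Introduction

Let $F$ be a nonarchimedean local field of any characteristic, with residue field $k$ of order $q=p^f$. Write $P\subset I\subset W\subset G$ for its wild inertia, inertia, Weil and absolute Galois groups. An element $w\in W$ acts on $\bar k$ by $x\mapsto x^{q^{\deg w}}$. Put $\omega(w)=q^{\deg w}$ and fix $\Phi\in W$ of degree 1.

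Unless stated otherwise, representations are complex and finite-dimensional, with open kernel. If the traces of an irreducible $\rho$ generate a number field, we denote this field by $K_\rho$, and the direct sum of the distinct Galois conjugates of $\rho$ by $[\rho]$. A *$\mathbb Q$-Artin representation* is a homomorphism $G\to \mathrm{GL}_t(\mathbb Q)$ with open kernel.

Fix $\ell\ne p$ and an embedding $\mathbb Q_\ell\subset\mathbb C$. The Tate module $V_\ell A$ of an abelian variety $A/F$ gives a Weil–Deligne representation $\mathrm{WD}(A)$, whose restriction to $I$ is the *inertial type* of $A$. We call a representation of $I$ *realizable* if it is the inertial type of an abelian variety over $F$ with potentially good reduction.

### Previous results

Dembélé, Freitas and Voight [DFV] listed the inertial types of elliptic curves over $\mathbb Q_p$. Castro-Moreno, Florit and Freitas [CFF] characterized them over all finite extensions of $\mathbb Q_p$. Their existence proof uses Rubin's theorem on elliptic curves with prescribed 3- or 5-torsion, which is specific to dimension one.

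In higher dimension, Volkov [Vo] characterized the $p$-adic Tate modules when $F=\mathbb Q_p$, $p$ is odd, and good reduction is acquired over a *tame* extension. Bosco treated wild cases in low dimension [Bo2], including all elliptic curves over $\mathbb Q_3$ with potentially good reduction [Bo1]. Silverberg–Zarhin [SZ] and Philip [Ph1, Ph2] studied which *abstract groups* occur as images of inertia when the field is allowed to vary. Konstantinou [Ko] determined the *dimensions* of absolutely irreducible Tate modules over a given $p$-adic field.

Here both the field and the representation are prescribed, with no restriction on the dimension, the prime or the ramification.

### Results

Let $Q=\mathbb Q_p^{\rm ur}$, on which $G$ acts through $\mathrm{Gal}(\bar k/k)$. A *semilinear representation* is a finite-dimensional $Q$-vector space with a semilinear action of $G$ with open stabilizers. The group $I$ acts linearly on it.

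For $p=2$ we need a definition. Let $\theta$ be a self-dual irreducible representation of $P$. Put $\epsilon=0$ if $\theta$ is orthogonal and $\epsilon=1$ if it is symplectic. Call $\theta$ *unobstructed* if $[\theta]$ extends to a representation $\Xi$ of its stabilizer in $W$ which has rational character and satisfies $\Xi\cong\Xi^\vee\otimes\omega^\epsilon$. Otherwise call $\theta$ *obstructed*.

**Theorem A.** *A representation $\tau$ of $I$ is realizable if and only if the following hold.*

- **(R)** *The character of $\tau$ takes rational values.*
- **(S)** *$\tau$ preserves a nondegenerate alternating form.*
- **(C)** *Some semilinear representation has the same character on $I$ as $\tau$.*

*Given (R) and (S), condition (C) is equivalent to (C1) if $p$ is odd, and to (C1) together with (C2) if $p=2$.*

- **(C1)** *$\tau$ extends to $W$.*
- **(C2)** *Every irreducible constituent of $\tau$ whose restriction to $P$ contains an obstructed representation has even multiplicity.*

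The case $\dim\tau=2$ gives the classification of [CFF]; see §7.

We can also describe the full Weil–Deligne representations. If $\rho$ is an irreducible representation of $W$, some power $\Phi^n$ with $n\geq1$ acts by a scalar $\pi$. Say that $\rho$ is *of Weil type* if $\pi$ is an algebraic integer all of whose conjugates have absolute value $q^{n/2}$. The $\mathbb Q$-span $S_\rho$ of $\rho(W)$ is then finite-dimensional and, as for finite groups, it is a central simple algebra over $K_\rho$. For each place $v$ of $K_\rho$ define $i_v(\rho)\in\mathbb Q/\mathbb Z$ by

$$
i_v(\rho)=h_v-\mathrm{inv}_v(S_\rho),\qquad
h_v=\begin{cases}\dfrac{v(\pi)}{v(q^n)}\,[K_{\rho,v}:\mathbb Q_p]& v\mid p,\\ 1/2& v\text{ real},\\ 0&\text{otherwise.}\end{cases}
$$

Let $\delta(\rho)$ be the least common denominator of the $i_v(\rho)$. Let $\mathrm{Sp}$ be the Weil–Deligne representation of a Tate curve.

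**Theorem B.** *The Weil–Deligne representations of abelian varieties over $F$ are exactly the sums*
$$\bigoplus_j[\rho_j]^{\oplus\delta(\rho_j)}\ \oplus\ (X\otimes\mathrm{Sp}),$$
*where the $\rho_j$ are of Weil type, not necessarily distinct, and $X$ is a $\mathbb Q$-Artin representation. The reduction is potentially good exactly when $X=0$.*

Thus the inertial types of arbitrary abelian varieties are the sums $\tau\oplus(X\otimes\mathrm{Sp})|_I$, with $\tau$ as in Theorem A.

**Theorem C.** *Let $F/\mathbb Q_p$ be finite. A continuous $\mathbb Q_p$-representation $V$ of $G$ is isomorphic to $V_pA$, for some $A/F$ with potentially good reduction, if and only if:*

1. *$V$ is potentially crystalline with Hodge–Tate weights in $\{0,1\}$;*
2. *$V$ has a nondegenerate alternating equivariant pairing into $\mathbb Q_p(1)$;*
3. *$\mathrm{WD}(V)$ is as in Theorem B with $X=0$.*

The use of Galois pairs, their lifting by $p$-adic Hodge theory, and the adjustment of polarizations follow the strategy of Volkov [Vo]. Philip [Ph1] also constructs abelian varieties with wild inertia by choosing admissible filtrations. The main additional work is in §§4–6, where we construct the required reduction from the inertial type alone.

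## 2. Galois pairs

A *pair* consists of:

- a finite Galois extension $L/F$, with group $\Delta$ and residue field $k_L$;
- an abelian variety $B/k_L$;
- isomorphisms $u_g:{}^gB\to B$ for $g\in\Delta$, with $u_{gh}=u_g\circ{}^gu_h$.

We denote the pair by $B$ and enlarge $L$ freely. The group $G$ acts on $B(\bar k)$ by $x\mapsto u_g(gx)$. Write $V(B)$ for the representation $V_\ell B\otimes\mathbb C$ of $W$. If $A/F$ has good reduction over $L$, the Néron mapping property makes its special fibre a pair $B$, and $\mathrm{WD}(A)=V(B)$.

An element $w\in W$ of degree $n\ge0$ acts through an endomorphism $r(w)$ of $B$, namely the relative $q^n$-Frobenius followed by $u_w$. This defines a homomorphism
$$r:W\to\mathsf E^\times,\qquad \mathsf E=\mathrm{End}_{k_L}(B)\otimes\mathbb Q.$$
A Frobenius element of $W_L$ maps to the Frobenius endomorphism $\pi_B$.

Let $\mathrm{Hom}(B,B')$ denote the $G$-equivariant homomorphisms tensored with $\mathbb Q$. Then $\mathrm{End}(B)$ is the centralizer of $r(W)$ in $\mathsf E$. By Tate's theorem [Ta1], $V_\ell B$ is semisimple over $W_L$, hence over $W$, and
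$$\mathrm{End}(B)\otimes\mathbb Q_\ell=\mathrm{End}_W(V_\ell B).$$
So $\mathrm{End}(B)$ is semisimple. Splitting idempotents shows that every pair is isogenous to a product of *simple* pairs, meaning those for which $\mathrm{End}(B)$ is a division algebra.

**Proposition 2.1.** *The representations $V(B)$ of simple pairs are exactly the $[\rho]^{\oplus\delta(\rho)}$ with $\rho$ of Weil type. The algebra $\mathrm{End}(B)$ has centre $K_\rho$ and local invariants $i_v(\rho)$.*

*Proof.* Let $B$ be simple, and let $S\subset\mathsf E$ be the $\mathbb Q$-span of $r(W)$. It is semisimple because $V_\ell B$ is. Its centre $K$ lies in $\mathrm{End}(B)$, so is a field, and it contains $\pi_B$.

By Honda–Tate theory [Ta2], $\mathsf E$ is central simple over $\mathbb Q(\pi_B)$, and $\mathsf E\otimes_{\mathbb Q(\pi_B)}K$ has invariants $h_v$. By the double centralizer theorem, $\mathrm{End}(B)$ has centre $K$, and
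$$[\mathrm{End}(B)]+[S]=[\mathsf E\otimes_{\mathbb Q(\pi_B)}K]\quad\text{in }\mathrm{Br}(K).$$
The constituents of $V(B)$ are the simple $S\otimes\mathbb C$-modules. These are the conjugates of one $\rho$ of Weil type, with $S_\rho\cong S$. Hence $\mathrm{End}(B)$ has invariants $i_v(\rho)$ and degree $\delta(\rho)$. The commutant of $V(B)$ is therefore a product of copies of $M_{\delta(\rho)}(\mathbb C)$, which gives the multiplicities.

Conversely, let $\rho$ be of Weil type, with $\rho(\Phi^n)=\pi$. The group generated by $\ker(\rho|_I)$ and $\Phi^n$ is $W_L$ for a finite Galois extension with $|k_L|=q^n$. Honda's theorem gives $B_0/k_L$ with Frobenius eigenvalue $\pi$. The product $\prod_{g\in\Delta}{}^gB_0$ is a pair with representation $\mathrm{Ind}_{W_L}^WV(B_0)$. This contains $\rho$, so one of its simple factors does. ∎

Let $L_0\subset Q$ be the unramified extension of $\mathbb Q_p$ with residue field $k_L$. The contravariant rational Dieudonné module $D(B)$ is a *$(\varphi,\Delta)$-module*: an $L_0$-space with a bijective Frobenius-semilinear map $\varphi$ and a commuting semilinear action of $\Delta$. It is semisimple as a $\varphi$-module because $\pi_B$ is semisimple. Averaging projectors shows that it is semisimple as a $(\varphi,\Delta)$-module.

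We also put
$$M(B)=\mathrm{Hom}_{L_0}(D(B),Q).$$
This is a semilinear representation, on which $\mathrm{End}(B_{\bar k})$ acts compatibly with $G$. Endomorphisms have the same rational characteristic polynomials on Dieudonné and Tate modules. So $M(B)$ and $V(B)$ have the same character on $I$.

## 3. Lifting pairs: proofs of Theorems B and C

Every pair has an equivariant polarization $\lambda$, obtained by summing the $\Delta$-conjugates of any polarization. It gives a nondegenerate alternating form on $D=D(B)$. This form is *compatible*, meaning that it is $\Delta$-equivariant and $\langle\varphi x,\varphi y\rangle=p\,\varphi\langle x,y\rangle$.

Assume for now that $F/\mathbb Q_p$ is finite. Then $D_F=(D\otimes_{L_0}L)^\Delta$ is a symplectic $F$-space of dimension $2\dim B$. A subspace $\mathcal F\subset D_F$ defines a $\Delta$-stable filtration with $\mathrm{Fil}^0=D\otimes L$, $\mathrm{Fil}^1=\mathcal F\otimes L$ and $\mathrm{Fil}^2=0$. As usual, $t_H=\dim\mathcal F$ and $t_N=v_p(\det\varphi)$.

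**Lemma 3.1.** *Some Lagrangian subspace $\mathcal F\subset D_F$ defines a weakly admissible filtration.*

*Proof.* On a simple $(\varphi,\Delta)$-module, every $\Delta$-stable filtration with $t_H=t_N$ is weakly admissible. Otherwise the Harder–Narasimhan filtration, which is canonical, would give a proper nonzero subobject. Weak admissibility is preserved by direct sums, so we may split off nondegenerate subobjects of $D$ one at a time.

If a simple subobject $D_1$ is nondegenerate, then $t_N(D_1)=\frac12\dim D_1$. Any Lagrangian in $D_{1,F}$ works.

Otherwise all simple subobjects are isotropic. Choose one, $D_1$, and a subobject $D_2$ complementary to $D_1^\perp$. Then $D_2$ is simple and dual to $D_1$, and $D_1\oplus D_2$ is nondegenerate. The integers $t_N(D_1)$ and $t_N(D_2)$ are nonnegative, with sum $\dim D_1$. Take any subspace of $D_{1,F}$ of dimension $t_N(D_1)$, and add its annihilator in $D_{2,F}$. ∎

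For $V$ crystalline over $L$, put $D(V)=\mathrm{Hom}_{G_L}(V,B_{\rm cris})$.

**Proposition 3.2.** *For any $\mathcal F$ as in Lemma 3.1, there is an abelian variety $A/F$ with good reduction over $L$, whose reduction is isogenous to the pair $B$, and with $D(V_pA)\cong(D,\mathcal F)$.*

*Proof.* Weakly admissible modules are admissible [CF], so $(D,\mathcal F)=D(V)$ for a representation $V$ of $G$ that is crystalline over $L$ with weights in $\{0,1\}$. By Kisin's theorem [Ki, Cor. 2.2.6], valid for all $p$, we have $V|_{G_L}=V_p\mathcal G$ for a $p$-divisible group $\mathcal G/\mathcal O_L$.

After an isogeny we may assume that $T_p\mathcal G$ is $G$-stable. Since $T_p$ is fully faithful [Ta3], the $G$-action gives isomorphisms ${}^g\mathcal G\to\mathcal G$ for $g\in\Delta$, satisfying the cocycle condition.

Fontaine's functorial comparison [Fo] identifies $D(V)$ with the rational Dieudonné module of $\mathcal G_{k_L}$. We obtain an equivariant isogeny $B[p^\infty]\to\mathcal G_{k_L}$. Replace $B$ by its quotient by the kernel, and $\lambda$ by a multiple of the induced quasi-polarization. Now $B[p^\infty]=\mathcal G_{k_L}$.

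By the Serre–Tate theorem [Ka, Thm. 1.2.1], deforming an abelian variety or a homomorphism is equivalent to deforming it on $p$-divisible groups. So $B$ and the $u_g$ lift to a formal abelian scheme $\mathfrak A/\mathcal O_L$ with semilinear $\Delta$-action.

Because $\mathcal F$ is Lagrangian, $D(\lambda)$ respects the filtrations. It therefore comes from a Galois-equivariant map $V_p\mathcal G\to V_p\mathcal G^\vee$. Hence some $p^j\lambda$ lifts to $\mathcal G\to\mathcal G^\vee$, and then to $\mathfrak A\to\mathfrak A^\vee$. Pulling back the Poincaré bundle gives a line bundle on $\mathfrak A$ that is ample on $B$.

By Grothendieck's existence theorem, $\mathfrak A$ and its $\Delta$-action algebraize. On the projective generic fibre the action is a Galois descent datum, which defines $A/F$. ∎

**Corollary 3.3.** *Over any local field $F$, every pair is isogenous to the reduction of an abelian variety over $F$ with potentially good reduction.*

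*Proof.* It remains to treat characteristic $p$. There $k_L\subset L$, and the $u_g$ form a descent datum on $B\otimes_{k_L}L$. ∎

**Proof of Theorem B.** The first summand is realized by Proposition 2.1 and Corollary 3.3. The second is realized by tensoring a Tate curve with a $G$-stable lattice in $X$.

Conversely, let $A$ be semistable over $L$. By [SGA7, Exp. IX], $V_\ell A$ has a $G$-stable filtration with graded pieces $X\otimes\mathbb Q_\ell(1)$, $V_\ell B$ and $X\otimes\mathbb Q_\ell$. Here $X$ is a $\mathbb Q$-Artin representation, and the pair $B$ is the abelian part of the reduction. Monodromy maps the last piece isomorphically to the first. The Frobenius eigenvalues on the three pieces have different absolute values. Hence $\mathrm{WD}(A)=V(B)\oplus(X\otimes\mathrm{Sp})$, and Proposition 2.1 applies. ∎

**Proof of Theorem C.** The group $W$ acts linearly on a $(\varphi,\Delta)$-module by $w\varphi^{-f\deg w}$. By definition, $\mathrm{WD}(V)$ is the dual of this representation on $D(V)$. On $D(B)$ the operator is $D(r(w))^{-1}$, so the dual is $V(B)$, by comparison of traces. Necessity now follows from Fontaine's comparison, Theorem B and the Weil pairing.

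Suppose that (1)–(3) hold, and choose a pair with $V(B)\cong\mathrm{WD}(V)$. After a finite extension of coefficients, a $(\varphi,\Delta)$-module is determined by its Weil representation [BS, Prop. 4.1]. By the Noether–Deuring theorem, $D(V)\cong D(B)=D$. Thus $D$ has a weakly admissible filtration, and by (2) this is Lagrangian for a nondegenerate compatible alternating form $\beta$.

Let $\mathcal N$ be the space of symmetric elements of $\mathrm{Hom}(B,B^\vee)$. By Tate's theorem for Dieudonné modules [WM], $\mathcal N\otimes\mathbb Q_p$ is the space of compatible alternating forms on $D$.

The $\mathrm{Aut}(D)$-orbit of $\beta$ is open in this space. Indeed, each such form is $\beta(ax,y)$ for a self-adjoint $a\in\mathrm{End}(D)$, and is the image of $a/2$ under the differential of the orbit map.

Rational multiples of polarizations are $p$-adically dense in this space, since $\nu+p^j\lambda$ is one for any $\nu\in\mathcal N$ and all large $j$. So, after changing the isomorphism $D(V)\cong D$, the form $\beta$ is a multiple of a polarization form. Apply Proposition 3.2. ∎

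## 4. First steps towards Theorem A

If $\tau=V(B)|_I$, then (R) holds because traces of endomorphisms are rational. A polarization gives (S), and $M(B)$ gives (C).

If (R) and (C) hold, then for $g\in G$ and $x\in I$,
$$\mathrm{tr}\,\tau(gxg^{-1})=g(\mathrm{tr}\,\tau(x))=\mathrm{tr}\,\tau(x).$$
So $\tau$ extends to $W=I\rtimes\langle\Phi\rangle$, which is (C1). It remains to prove two statements.

- **(I)** If $p=2$, then (R) and (C) imply (C2).
- **(II)** Conditions (R), (S) and (C1), together with (C2) if $p=2$, imply realizability.

Realizable types are closed under direct sums, and under tensor product with $\mathbb Q$-Artin representations $X$. In particular $2X|_I$ is realizable, by tensoring with an elliptic curve with good reduction. By Corollary 3.3, it suffices to realize a type by a pair.

### Reduction to one Galois orbit on wild inertia

Suppose that $\tau$ satisfies (R), and extend it to $W$. For an irreducible representation $\theta$ of $P$, let $G_E\supset P$ be the stabilizer of $[\theta]$. Let $\tau_\theta$ be the sum of the $P$-isotypic components of $\tau$ belonging to Galois conjugates of $\theta$. Then
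$$\tau=\bigoplus\mathrm{Ind}_{W_E}^W\tau_\theta,$$
where the sum is over the $G$-orbits of the $[\theta]$.

The summand $\tau_\theta$ is cut out by an idempotent in the rational group algebra of a finite quotient of $P$. This idempotent is invariant under $G_E$ and under inversion. So each of (R), (S) and (C) passes from $\tau$ to $\tau_\theta|_{I_E}$. By the Clifford correspondence [Is, 6.11], (C2) holds for $\tau$ exactly when it holds for every $\tau_\theta|_{I_E}$.

If $A/E$ realizes $\tau_\theta|_{I_E}$, then by Mackey's formula its Weil restriction realizes $(\mathrm{Ind}_{W_E}^W\tau_\theta)|_I$. Replacing $F$ by $E$, we may therefore assume from now on:

> $[\theta]$ is $G$-invariant, and $\tau|_P$ is a multiple of $[\theta]$.

Put $K=K_\theta\subset\mathbb Q(\mu_{p^\infty})$. The group $G$ permutes the conjugates of $\theta$ through a homomorphism $G/P\to\mathrm{Gal}(K/\mathbb Q)$. Fix a Sylow pro-$p$ subgroup $\Sigma$ of $G$. It contains $P$, and $\Sigma/P\cong\mathbb Z_p$.

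### Two lemmas

For $n$ prime to $p$, identify the groups $\mu_n$ in $\bar F$, $\bar k$ and $Q$. Fix a uniformizer $\varpi$ and put $t_n(g)=g(\varpi^{1/n})/\varpi^{1/n}$. This is a cocycle $G\to\mu_n$ whose restriction to $I$ is a surjective homomorphism. Let $R_n$ be the sum of the characters of $I/P$ of order exactly $n$.

**Lemma 4.1.** *$R_n$ extends to a $\mathbb Q$-Artin representation. It is realizable if $n\ge3$.*

*Proof.* The permutation representation on the $n$th roots of $\varpi$ has a $G$-stable rational summand with inertial type $R_n$.

Now consider the smooth projective curve $y^n=x(1-x)$ over $k$, with $\mu_n$ acting on $y$. Its $H^1$ contains exactly once each character $\xi$ of $\mu_n$ with $\xi^2\ne1$; this is the cohomology of Jacobi sums [De, §4]. Let $G$ act by $(x,y)\mapsto(gx,\,t_n(g)\,gy)$. The part of the Jacobian on which $\mu_n$ acts by faithful characters is a pair of type $R_n$. ∎

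**Lemma 4.2.** *Let $K_0\subset\mathbb Q(\mu_{p^\infty})$ be a number field, assumed not real if $p=2$. Any $\mu_{p^\infty}$-torsor with a compatible continuous action of $\mathrm{Gal}(\mathbb Q(\mu_{p^\infty})/K_0)$ has a fixed point.*

*Proof.* The Galois group is an open subgroup of $\mathbb Z_p^\times$, not containing $-1$ if $p=2$. So it has a topological generator $\gamma$, acting on $\mu_{p^\infty}$ by an exponent $u\neq1$. If $\gamma x=zx$, choose $y\in\mu_{p^\infty}$ with $y^{u-1}=z^{-1}$. Then $yx$ is fixed. ∎

## 5. Odd residue characteristic

Let $p$ be odd. If $\theta$ is trivial, (R) gives $\tau=\bigoplus m_nR_n$, and (S) forces $m_1$ and $m_2$ to be even. Lemma 4.1 then proves (II).

Assume that $\theta$ is nontrivial. The centre of its image contains a scalar of order $p$, so $K=\mathbb Q(\mu_{p^a})$ for some $a\ge1$. By Roquette's theorem [Is, 10.14], irreducible representations of $p$-groups of odd order are defined over their character fields. So $[\theta]=U\otimes\mathbb C$ for a $\mathbb Q[P]$-module $U$ with $\mathrm{End}_P(U)=K$.

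**Lemma 5.1.** *$U$ extends to a $\mathbb Q$-Artin representation.*

*Proof.* We first extend $U$ to $\Sigma$. Let $\Sigma'$ be the stabilizer of $\theta$ in $\Sigma$, and put $K_0=K^\Sigma$. Since $\Sigma'/P\cong\mathbb Z_p$, the representation $\theta$ extends to $\Sigma'$ [Is, 11.22]. The irreducible representations of $\Sigma$ containing $\theta$ are induced from these extensions. They form a torsor under $\mathrm{Hom}(\Sigma'/P,\mathbb C^\times)\cong\mu_{p^\infty}$.

The group $\mathrm{Gal}(\mathbb Q(\mu_{p^\infty})/K_0)$ acts on this torsor. By Lemma 4.2, one member has character field $K_0$, and by Roquette's theorem it is defined over $K_0$. Its underlying $\mathbb Q$-space extends $U$.

Choose a finite quotient $\bar G$ of $G$ such that this extension factors through the image $\bar\Sigma$ of $\Sigma$. Let $\bar P$ be the image of $P$, and put
$$\mathcal E=\{(g,a)\in\bar G\times\mathrm{GL}_{\mathbb Q}(U):\ axa^{-1}=gxg^{-1}\text{ on }U\text{ for all }x\in\bar P\}.$$
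The diagonal copy of $\bar P$ is normal in $\mathcal E$, and $\mathcal E/\bar P$ is an extension of $\bar G/\bar P$ by $K^\times$. Its class $o\in H^2(\bar G/\bar P,K^\times)$ vanishes on a subgroup $H/\bar P$ exactly when $U$ extends to $H$.

The group $\mathcal E/\bar P$ acts semilinearly on the $K$-line $(\det_KU)^{\otimes|\bar P|}$, with $c\in K^\times$ acting by $c^{|\bar P|\dim\theta}$. So $o$ is killed by $|\bar P|\dim\theta$, a power of $p$. It also vanishes on the Sylow $p$-subgroup $\bar\Sigma/\bar P$. Hence $o=0$. ∎

Fix such an extension. The group $G$ acts on $\mu_p(K)\cong\mathbb F_p$ by a character $\kappa:G\to\mathbb F_p^\times$, so $U$ is a representation of $\mathbb F_p\rtimes_\kappa G$. Let $I'=\ker(\kappa|_I)$ and $e=[I:I']$. As $\mathrm{Gal}(K/\mathbb Q(\mu_p))$ is a $p$-group and $I/P$ has order prime to $p$, the group $I'$ is the stabilizer of $\theta$ in $I$.

Write $U\otimes\mathbb C=\bigoplus_{\iota:K\to\mathbb C}U_\iota$. Each $U_\iota$ extends a conjugate of $\theta$ to $I'$. By Clifford theory [Is, 6.11, 6.17], the irreducible representations of $I$ lying over conjugates of $\theta$ are the
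$$\mathrm{Ind}_{I'}^I(U_\iota\otimes\chi),\qquad \chi\text{ a character of }I'/P.$$
They are classified by $\chi$ and the $I$-orbit of $\iota$. In particular, a sum of them is determined by its restriction to $I'$.

Since $K\cap\mathbb Q(\mu_n)=\mathbb Q$, those with $\chi$ of a given order $n$ form one Galois orbit. Let $T_n$ be their sum. Then (R) gives $\tau=\bigoplus m_nT_n$, and
$$T_n|_{I'}=U\otimes\bigoplus_{\mathrm{ord}\,\chi=n}\chi.$$

**Lemma 5.2.** *$T_n$ is realizable if $n\ge2$, and also if $n=1$ and $e$ is odd.*

*Proof.* Put $N=\max(n,2)$. By Kummer theory there is $b\in F^\times$ with $\kappa(g)=g(b^{1/(p-1)})/b^{1/(p-1)}$. Its valuation is $u(p-1)/e$ with $u$ prime to $e$. Multiplying $b$ by powers of $\varpi^{p-1}$ changes $u$ by arbitrary multiples of $e$. Arrange that $u$ is prime to $n$ if $n\ge2$, and that $u$ is even if $n=1$.

Let $c:G\to\mu_{N(p-1)}$ be the Kummer cocycle of an $N(p-1)$th root of $b$. Then $c^N=\kappa$ and $c|_I=t_{Ne}^u$. Moreover $t_{Ne}$ maps $I'$ onto $\mu_N$. Hence $c(I')=\mu_n$ in both cases.

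Consider the smooth projective curve $y^p-y=x^N$. The group $\mathbb F_p\times\mu_N$ acts by translating $y$ and scaling $x$. Its $H^1$ is the sum of the characters $\psi\otimes\xi$ with $\psi\neq1$ and $\xi\ne1$, each occurring once; this is the cohomology of Gauss sums [De, §4]. Let $G$ act by
$$(x,y)\mapsto\bigl(c(g)\,gx,\ \kappa(g)\,gy\bigr).$$
This action preserves the equation and normalizes $\mu_N$. Together with the translations, it gives an action of $\mathbb F_p\rtimes_\kappa G$.

Let $J$ be the part of the Jacobian on which $\mu_N$ acts by faithful characters. Choose a lattice $\Lambda\subset U$ stable under $\mathbb F_p\rtimes_\kappa G$. The image $B$ of the norm element of $\mathbb F_p$, acting diagonally on $\Lambda\otimes J$, is a pair with $V(B)=(U\otimes V(J))^{\mathbb F_p}$.

Since $\mathbb F_p$ acts on each $U_\iota$ by a nontrivial character,
$$V(B)|_{I'}=U\otimes\bigoplus_{\xi\text{ faithful}}\xi\circ c|_{I'}=T_n|_{I'}.$$
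Therefore $V(B)|_I=T_n$. ∎

Finally, suppose that $e$ is even. The image of $I$ in the cyclic group $\mathrm{Gal}(K/\mathbb Q)$ then contains complex conjugation. So the constituents of $T_1=U|_I$ are self-dual. They occur with multiplicity one in a representation defined over $\mathbb Q$, so they are orthogonal. Thus (S) forces $m_1$ to be even, and $2T_1$ is realizable by Lemma 5.1.

This proves Theorem A for odd $p$. ∎

## 6. Residue characteristic two

Let $p=2$. Now $\mathrm{Gal}(K/\mathbb Q)$ is a 2-group and $I/P$ has odd order, so $I$ fixes $\theta$. By [Is, 8.16], $\theta$ has a unique extension $\hat\theta$ to $I$ whose determinant has 2-power order. By uniqueness, $\theta\mapsto\hat\theta$ commutes with Galois conjugation and with conjugation by $G$.

Put $T=[\hat\theta]$. By [Is, 6.17] and (R),
$$\tau=\bigoplus_{n\text{ odd}}m_n\,(T\otimes R_n),$$
where each irreducible constituent of $T\otimes R_n$ has multiplicity $m_n$ in $\tau$.

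Let $d$ be the order of $\Phi$ acting on $K$, and let $K_0$ be its fixed field. The stabilizer of $\hat\theta$ in $W$ is $W_d=I\langle\Phi^d\rangle$. The irreducible representations of $W$ containing $\hat\theta$ are the $\rho=\mathrm{Ind}_{W_d}^W\tilde\theta$, where $\tilde\theta$ extends $\hat\theta$. They form a $\mathbb C^\times$-torsor, with $z\cdot\rho$ obtained by multiplying $\tilde\theta(\Phi^d)$ by $z$.

Let $\mathcal X_0$ be the subset on which $\det\tilde\theta$ has 2-power order, and put $\mathcal X_1=\mathcal X_0\otimes\omega^{1/2}$. Since $\dim\theta$ is a power of 2, both are $\mu_{2^\infty}$-torsors. Both are stable under $\mathrm{Aut}(\mathbb C/K_0)$. Members of $\mathcal X_0$ have finite image, and so extend to $G$.

For $\rho\in\mathcal X_\epsilon$ we have $\bar\rho\cong\rho^\vee\otimes\omega^\epsilon$. Hence $K_\rho$ is real exactly when $\rho$ preserves a nondegenerate bilinear form up to $\omega^\epsilon$. We then call $\rho$ *orthogonal* or *symplectic* according to the sign of that form. This sign is invariant under Galois conjugation.

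**Lemma 6.1.** *Let $\rho\in\mathcal X_\epsilon$.*

1. *We have $K_0\subset K_\rho\subset\mathbb Q(\mu_{2^\infty})$ and $[\rho]|_I=[K_\rho:K_0]\,T$.*
2. *If $\epsilon=1$ and $\rho$ is not orthogonal, then $[\rho]$ comes from a simple pair with endomorphism algebra $K_\rho$.*
3. *If $\epsilon=0$ and $\rho$ is not symplectic, then $[\rho]$ comes from a $\mathbb Q$-Artin representation with endomorphism algebra $K_\rho$.*

*Proof.* Restriction maps $\mathcal X_0$ to the set of irreducible representations of $\Sigma$ containing $\theta$. This is a map of $\mu_{2^\infty}$-torsors, so it is injective. Characters of $\Sigma$ take values in $\mathbb Q(\mu_{2^\infty})$, hence so do those in $\mathcal X_0$. The same holds for $\mathcal X_1$, since $\sqrt2\in\mathbb Q(\mu_8)$. Also, $\rho|_I$ is the sum of the conjugates of $\hat\theta$ over $K_0$. This proves (1).

Write $\rho=\rho_0\otimes\omega^{\epsilon/2}$, and consider the group
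$$\Gamma=\{q^j\rho(w):\ j\in\mathbb Z,\ w\in W,\ \rho_0(w)\in\rho_0(\Sigma)\}.$$
It acts irreducibly, so it spans $S_\rho$ over $K_\rho$. The quotient $\Gamma/q^{\mathbb Z}$ is a finite 2-group.

At a finite place $v\nmid2$, the $\mathcal O_v$-span of $\Gamma$ is therefore a quotient of a twisted group algebra of a group of invertible order. It is thus a separable, hence Azumaya, order in $S_\rho\otimes K_{\rho,v}$. Since $\mathrm{Br}(\mathcal O_v)=0$, the algebra $S_\rho$ splits at $v$.

At a real place, by Frobenius–Schur, $S_\rho$ splits if $\rho$ is orthogonal and ramifies if $\rho$ is symplectic.

So in case (2) the division algebra of Proposition 2.1 splits away from 2, and in case (3) so does $S_\rho$. The field $K_\rho$ has only one place above 2. By the reciprocity law for Brauer groups, these algebras split. ∎

Suppose that $K_0$ is real. Complex conjugation acts on $\mathcal X_\epsilon$, with $\overline{z\cdot\rho}=z^{-1}\cdot\bar\rho$. So exactly two members have real character, say $\rho$ and $\rho^-=(-1)\cdot\rho$. The abelian group $\mathrm{Gal}(\mathbb Q(\mu_{2^\infty})/K_0)$ permutes them.

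If $\theta$ is self-dual, the invariant form on either one is nondegenerate on the space of $\hat\theta$. So both have the same sign as $\theta$. For the value of $\epsilon$ attached to $\theta$ in §1, we have
$$\theta\text{ is unobstructed}\iff K_\rho=K_0. \tag{6.1}$$
Indeed, if $K_\rho=K_0$, take $\Xi=[\rho]$. Conversely, given $\Xi$, rationality and dimension force $\Xi|_I=T$. The unique constituent $\rho'$ of $\Xi$ containing $\hat\theta$ has character field $K_0$ and satisfies $\rho'\cong\rho'^\vee\otimes\omega^\epsilon$. The corresponding $\tilde\theta\otimes\omega^{-\epsilon/2}$ is self-dual, so its determinant has order at most 2. Thus $\rho'\in\mathcal X_\epsilon$, and $\rho'$ is $\rho$ or $\rho^-$.

**Proposition 6.2.**

1. *$2T$ is realizable.*
2. *If $\theta$ is not self-dual, or is symplectic and unobstructed, then $T$ is realizable.*
3. *If $\theta$ is orthogonal and unobstructed, then $T$ extends to a $\mathbb Q$-Artin representation.*

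*Proof.* If $K_0$ is not real, Lemma 4.2 gives $\rho\in\mathcal X_1$ with $K_\rho=K_0$, and Lemma 6.1 realizes $T$. So assume that $K_0$ is real.

Lemma 4.2 gives $\rho\in\mathcal X_1$ with $K_\rho\subset K_0(i)$. At least one of $\rho$ and $i\cdot\rho$ has non-real character. Its character field is then $K_0(i)$, and Lemma 6.1 gives (1).

For self-dual $\theta$, parts (2) and (3) follow from (6.1) and Lemma 6.1.

It remains to treat the case where $K_0$ is real and $K$ is not. Then $d$ is even, and $h=\Phi^{d/2}$ carries $\hat\theta$ to its dual. Let $\rho\in\mathcal X_1$ have real character, with invariant form $\langle\, ,\rangle$ of sign $s=\pm1$. On the space of $\hat\theta$, the form $\beta(x,y)=\langle x,hy\rangle$ is nondegenerate and satisfies
$$\beta(gx,\,h^{-1}gh\,y)=\beta(x,y)\qquad(g\in I).$$
By Schur's lemma, $\beta$ depends only on $\hat\theta$, up to a scalar. Moreover,
$$\omega(h)\,\beta(y,x)=\langle hy,h^2x\rangle=s\,\beta\bigl(\tilde\theta(\Phi^d)x,y\bigr).$$
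Negating $\tilde\theta(\Phi^d)$ therefore changes $s$. So $\rho$ and $\rho^-$ have opposite signs and cannot be Galois conjugate. Both have character field $K_0$, and Lemma 6.1 applied to the symplectic one realizes $T$. ∎

**Proof of (II).** Recall that $R_n$ extends to a $\mathbb Q$-Artin representation. In case (2) of Proposition 6.2, every $T\otimes R_n$ is therefore realizable.

In case (3), $T\otimes R_n$ is realizable for $n\ge3$ by Lemma 4.1. Condition (S) forces $m_1$ to be even, and $2T$ is realizable.

If $\theta$ is obstructed, all $m_n$ are even by (C2), and $2T\otimes R_n$ is realizable. ∎

For (I) we use a form of Hilbert's Theorem 90.

**Lemma 6.3.** *If $M$ and $M'$ are semilinear representations and $M|_I$ embeds in $M'|_I$, then $M$ embeds in $M'$.*

*Proof.* The group $G/I=\mathrm{Gal}(Q/Q^G)$ acts semilinearly on $\mathrm{Hom}_{Q[I]}(M,M')$, with open stabilizers. By Hilbert 90 the invariants form a $Q^G$-structure, so they are Zariski dense. Injectivity is a nonempty open condition. ∎

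**Proof of (I).** Suppose that $\theta$ is obstructed, that $\tau$ satisfies (C), and that some $m_n$ is odd. We derive a contradiction.

*Step 1: a semilinear subrepresentation.* By (6.1), the two members $\rho,\rho^-$ of $\mathcal X_\epsilon$ with real character are conjugate over $K_0$. So $K_\rho$ is the real quadratic extension of $K_0$ in $\mathbb Q(\mu_{2^\infty})$. Write $K_0=\mathbb Q(\zeta+\zeta^{-1})$, with $\zeta$ of 2-power order at least 4. Then
$$K_\rho=K_0(\sqrt\eta),\qquad\eta=2+\zeta+\zeta^{-1},$$
and $\eta$ is a uniformizer of $K_0$ at 2.

By Lemma 6.1, $[\rho]$ comes from an object $Y$ with $\mathrm{End}(Y)\cong K_\rho$. This object is a $\mathbb Q$-Artin representation if $\epsilon=0$, and a pair if $\epsilon=1$. Let $M_Y$ be $Y\otimes Q$ or $M(Y)$ respectively. It is a semilinear representation of type $2T$.

Take a semilinear representation of type $\tau$, and multiply the action by the cocycle $t_n^{-1}$. The sum of the isotypic components belonging to $T$ is cut out by a $G$-invariant rational idempotent. It is a semilinear representation of type $m_nT$.

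Using Lemma 6.3, divide it by $(m_n-1)/2$ copies of $M_Y$, and embed the quotient in $M_Y$. We obtain a $G$-stable subspace $M_1\subset M_Y$ of type $T$.

*Step 2: the commutant of inertia.* Let $\mathsf A$ be the commutant of $I$ in $\mathrm{End}_{\mathbb Q}(Y)$, or in $\mathrm{End}(Y_{\bar k})\otimes\mathbb Q$ if $Y$ is a pair. Then $\mathsf A\otimes\mathbb C=\mathrm{End}_I(2T)$. For a pair this follows from Tate's theorem, because a power of $\Phi$ acts by a rational scalar. So $\mathsf A$ is a quaternion algebra over $K$.

Let $\alpha$ be conjugation by $\Phi$ on $\mathsf A$. It induces a generator of $\mathrm{Gal}(K/K_0)$ on the centre, and
$$\mathsf A^\alpha=\mathrm{End}(Y)=K_0(\sqrt\eta).$$
The element $\sqrt\eta\in\mathsf A$ is not central, because $K\cap\mathsf A^\alpha=K_0$. Since $\rho^-=(-1)\cdot\rho$, the automorphism $\alpha^d$ acts on each factor $M_2(\mathbb C)$ as conjugation by $\mathrm{diag}(1,-1)$. So $\alpha^d$ has order exactly 2.

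We claim that $\mathsf A$ is split.

- At real places it splits, because it contains a noncentral square root of the totally positive element $\eta$.
- For any odd prime $l$, the algebra $\mathsf A\otimes\mathbb Q_l$ is the commutant of $P$ on $Y\otimes\mathbb Q_l$ or $V_lY$. The $\mathbb Q_l$-group algebra of a finite 2-group is a product of matrix algebras over fields, by the Azumaya argument above. So $\mathsf A$ splits above $l$.
- At the unique place above 2, it splits by reciprocity.

*Step 3: a valuation.* Write $\mathsf A=\mathrm{End}_K(K^2)$. By Skolem–Noether, $\alpha$ is conjugation by a semilinear bijection $b$ of $K^2$. The element $b^d$ lies in $\mathsf A^\alpha$, is not central, and has central square. Hence $b^d\in K_0^\times\sqrt\eta$, and
$$z:=b^{2d}\in\eta\,K_0^{\times2}.$$
As $K/\mathbb Q$ is totally ramified at 2, the algebra $\mathcal K=K\otimes_{\mathbb Q}Q$ is a discretely valued field. For its normalized valuation $v$, the integer $v(z)$ is an odd multiple of $d$.

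The map $\mathsf A\otimes Q\to\mathrm{End}_{Q[I]}(M_Y)$ is an isomorphism, by simplicity and dimension. Under it, conjugation by $\Phi$ corresponds to conjugation by $\tilde b=b\otimes\Phi$ on $\mathrm{End}_{\mathcal K}(\mathcal K^2)$. The endomorphisms with image in $M_1$ form a proper nonzero right ideal that is stable under this conjugation. So $\tilde b$ preserves a line in $\mathcal K^2$, say $\tilde bx=cx$ with $x\ne0$ and $c\in\mathcal K^\times$.

Choose $j\ge1$ such that $1\otimes\Phi^{2dj}$ fixes $x$. Then $\tilde b^{2dj}x=z^jx$, so $z^j$ is a product of $2dj$ conjugates of $c$. Thus $v(z)=2d\,v(c)$ is an even multiple of $d$, a contradiction. ∎

This completes the proof of Theorem A.

## 7. Elliptic curves, and an obstruction for surfaces

**Corollary 7.1.** *A two-dimensional representation $\tau$ of $I$ is the type of an elliptic curve over $F$ with potentially good reduction if and only if:*

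1. *$\tau$ extends to $W$ and has trivial determinant;*
2. *its image is cyclic of order $1,2,3,4$ or $6$, or is $C_3\rtimes C_4$, $Q_8$ or $\mathrm{SL}_2(\mathbb F_3)$;*
3. *if the image is $Q_8$, then $\Phi$ permutes its three cyclic subgroups of order 4 with sign $(-1)^f$.*

*Proof.* The groups listed are the finite subgroups of $\mathrm{SL}_2(\mathbb C)$ with rational traces. So we need only examine (C2), with $p=2$. Characters of $P$ of order at most 2 are unobstructed, since they extend to characters of their stabilizers with values $\pm1$. The only other self-dual case is $\theta=\tau|_P$ with image $Q_8$.

Such a $\theta$ extends to a homomorphism $\tilde\theta:W\to\mathrm{SL}_2(\mathbb C)$, unique up to an unramified quadratic twist. Its image lies in the binary octahedral group, whose quotient by $Q_8$ is $S_3$. Elements above even permutations have traces in $\mathbb Z$, and those above odd permutations have traces in $\sqrt2\,\mathbb Z$. Each coset of $Q_8$ contains an element of nonzero trace. Hence $\tilde\theta\otimes\omega^{1/2}$ has rational character exactly when $\Phi$ has sign $(-1)^f$.

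If $\tau(I)=\mathrm{SL}_2(\mathbb F_3)$, this holds automatically, because $\Phi$ acts on $\tau(I)/Q_8=A_3$ by the $q$th power. ∎

For $F/\mathbb Q_p$ this is the classification of [CFF]. For image $Q_8$, the identity, transpositions and 3-cycles correspond to their triply imprimitive, simply imprimitive and exceptional types. Also, $f$ is even exactly when $\mu_3\subset F$.

**Example 7.2.** In higher dimension, (C2) can exclude a type none of whose constituents is self-dual. Let $p=2$, and suppose that $F$ has a dihedral extension of degree 16 whose inertia group is dihedral of order 8. Let $\hat\theta$ be the two-dimensional irreducible representation of that inertia group. Both of its self-dual extensions to $W$ have $\sqrt2$ among their traces, so $\theta=\hat\theta|_P$ is obstructed.

The four-dimensional type $\hat\theta\otimes R_3$ is symplectic, has rational character and extends to $W$. By Theorem A, its $m$-fold sum comes from an abelian variety over $F$ exactly when $m$ is even. In particular, it is not the type of an abelian surface.

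## References

- [Bo1] G. Bosco, *The 3-adic representations arising from elliptic curves over $\mathbb Q_3$ with potential good reduction*, arXiv:2302.13592.
- [Bo2] G. Bosco, *Wild potential good reduction of low dimensional Abelian varieties*, PhD thesis, Université de Mons.
- [BS] C. Breuil, P. Schneider, *First steps towards $p$-adic Langlands functoriality*, J. reine angew. Math. 610 (2007).
- [CF] P. Colmez, J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000).
- [CFF] J. Castro-Moreno, E. Florit, N. Freitas, *On inertial types of elliptic curves*, arXiv:2512.05023.
- [De] P. Deligne, *Applications de la formule des traces aux sommes trigonométriques*, in SGA 4½, Lecture Notes in Math. 569.
- [DFV] L. Dembélé, N. Freitas, J. Voight, *On Galois inertial types of elliptic curves over $\mathbb Q_\ell$*, arXiv:2203.07787.
- [Fo] J.-M. Fontaine, *Sur certains types de représentations $p$-adiques du groupe de Galois d'un corps local; construction d'un anneau de Barsotti–Tate*, Ann. of Math. 115 (1982).
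- [Is] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
- [Ka] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868.
- [Ki] M. Kisin, *Crystalline representations and $F$-crystals*, in Progr. Math. 253 (2006).
- [Ko] A. Konstantinou, *Curves with absolutely irreducible Tate modules over $p$-adic fields*, arXiv:2611.09393.
- [Ph1] S. Philip, *Groupes de monodromie finie des variétés abéliennes*, preprint, 2024.
- [Ph2] S. Philip, *The local obstruction to semi-stable reduction for abelian varieties*, Math. Res. Rep. 7 (2026), 45–58.
- [SGA7] A. Grothendieck, *Groupes de monodromie en géométrie algébrique I*, Lecture Notes in Math. 288.
- [SZ] A. Silverberg, Yu. Zarhin, *Subgroups of inertia groups arising from abelian varieties*, J. Algebra 209 (1998).
- [Ta1] J. Tate, *Endomorphisms of abelian varieties over finite fields*, Invent. Math. 2 (1966).
- [Ta2] J. Tate, *Classes d'isogénie des variétés abéliennes sur un corps fini (d'après T. Honda)*, Séminaire Bourbaki, exp. 352.
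- [Ta3] J. Tate, *$p$-divisible groups*, in Proc. Conf. Local Fields (Driebergen, 1966).
- [Vo] M. Volkov, *A class of $p$-adic Galois representations arising from abelian varieties over $\mathbb Q_p$*, Math. Ann. 331 (2005).
- [WM] W. Waterhouse, J. Milne, *Abelian varieties over finite fields*, in Proc. Sympos. Pure Math. 20 (1971).
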